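\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, enumitem, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\bz{\mathbb{Z}}
\newcommand\ve{\varepsilon}
\newcommand\la{\lambda}
\newcommand\sK{\mathsf{K}}
\newcommand\sC{\mathsf{C}}
\newcommand\sP{\mathsf{P}}
\newcommand\sF{\mathsf{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\ag{\mathfrak a}
\newcommand\s{\mathfrak s}
\newcommand\tg{\mathfrak t}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Conformal Killing tensors on symmetric spaces]{Conformal Killing tensors and symmetries of the Laplacian on symmetric spaces}
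\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trace-free part of a Killing tensor field is conformal Killing. On the spaces of constant curvature, not all conformal Killing tensor fields arise in this way. We prove that on every other irreducible Riemannian symmetric space they all do, in every rank. Among the non-flat reducible symmetric spaces, the only exceptions are the products of a rank one space and a line, and the products of a compact and a noncompact rank one space of commensurable radii. For these we describe all conformal Killing tensor fields and find the least rank in which a new one appears. As an application, we determine the algebra of higher symmetries of the Laplacian on all the remaining symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $M$ be a connected Riemannian manifold of dimension $n \ge 3$. We view a symmetric tensor field of rank $d$ on $M$ as a function $f$ on $TM$ which is a homogeneous polynomial of degree $d$ on every tangent space. Let $q$ be the function given by the metric, and let $\delta$ be the derivative along the geodesic flow, that is, the symmetrised covariant derivative. The field $f$ is \emph{Killing} if $\delta f=0$. A trace-free field $f$ is \emph{conformal Killing} if
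\begin{equation}\label{eq:defC}
  \delta f = q\,h
\end{equation}
for some symmetric tensor field $h$. Thus Killing tensor fields are the polynomial integrals of the geodesic flow, and conformal Killing tensor fields are the polynomial integrals on the complex null cone $q=0$. The principal symbol of any differential symmetry of the Laplace equation satisfies~\eqref{eq:defC}.

Killing tensor fields form a graded algebra $\sK(M)$. Conformal Killing tensor fields, multiplied modulo $q$, form a graded algebra $\sC(M)$, and taking the trace-free part embeds $\sK(M)/(q)$ in $\sC(M)$. We call a conformal Killing tensor field \emph{proper} if it is not the trace-free part of a Killing tensor field.

For symmetric spaces, the study of $\sK(M)$ was driven by \cite[Question~3.9]{BMMT}, which asks whether this algebra is generated by Killing vector fields. It is so for constant curvature \cite{Tho} and for $\bc P^m$ \cite{ST,E2}, and it fails for $\mathbb{H}P^m,\ m \ge 3$, and for $\mathbb{O}P^2$ \cite{MN1}; see also \cite{MN2,DN}. In higher rank, quadratic Killing tensor fields were shown to be polynomials in Killing vector fields on the classical groups \cite{MNN}, and by Nguyen and Nikolayevsky \cite{NN} on the real Grassmannians and on $\mathrm{SL}(m)/\mathrm{SO}(m)$. Very recently, Jentsch \cite{Jen} identified $\sK(M)$ with the normalisation of the subalgebra generated by Killing vector fields, and listed its generators.

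Much less is known about $\sC(M)$. Eastwood \cite{E1} described it for the Euclidean space, and hence for simply connected conformally flat spaces, and used it to find all the higher symmetries of the flat Laplacian. On compact manifolds of nonpositive curvature, conformal Killing tensor fields are parallel \cite{DS}. Those of rank two on products of compact manifolds are classified in \cite{HMS}. Conditions under which a conformal Killing tensor field comes from a Killing one are studied in \cite{GGL}, and symmetries of order two on curved spaces in \cite{MRS}. To the best of our knowledge, $\sC(M)$ has not been determined for any irreducible symmetric space of non-constant curvature.

In this paper we determine it for all symmetric spaces. Throughout, symmetric spaces are simply connected, and are Riemannian unless stated otherwise.

\begin{theorem}\label{t:irr}
  On an irreducible symmetric space of non-constant curvature, every conformal Killing tensor field, of any rank, is the trace-free part of a Killing tensor field.
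\end{theorem}

For reducible spaces the answer depends on the arithmetic of the curvatures. For a non-flat symmetric space $N$ of rank one, let $\kappa$ be its sectional curvature of the least absolute value. Put $\ve=1$ if the curvature is constant, and $\ve=2$ otherwise, so that the curvature lies between $\kappa$ and $\ve^2\kappa$.

\begin{theorem}\label{t:all}
  A symmetric space $M$ of dimension at least $3$ carries a proper conformal Killing tensor field if and only if one of the following holds.
  \begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
    \item \label{it:const} $M$ has constant curvature.
    \item \label{it:line} $M=N \times \br$, where $N$ is non-flat of rank one.
    \item \label{it:res} $M=N_1 \times N_2$, where $N_1, N_2$ are non-flat of rank one and $a^2\kappa_1+b^2\kappa_2=0$ for some coprime positive integers $a,b$.
  \end{enumerate}
  The least rank of such a field is $1$ in case~\eqref{it:const}, $\ve$ in case~\eqref{it:line}, and $\tau(a+b-1)$ in case~\eqref{it:res}, where $\tau=1$ if $\ve_1 \mid a$ and $\ve_2 \mid b$, and $\tau=2$ otherwise.
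\end{theorem}

In cases \eqref{it:line} and \eqref{it:res}, all conformal Killing tensor fields are given by formula~\eqref{eq:Hsum} and Lemma~\ref{l:rk1} below. For every space which is not on the list, $\sC(M)=\sK(M)/(q)$, so the generators found in \cite{Jen} also generate $\sC(M)$. For example, $\sC(M)$ is generated by Killing vector fields for $\bc P^m,\ m \ge 2$, and, by \cite[Theorem~4.2]{Jen}, for the compact simple groups of rank at least two.

Our treatment of products does not require the factors to be symmetric. It extends the result of \cite{HMS} to all ranks.

\begin{theorem}\label{t:comp}
  A compact Riemannian manifold of dimension at least $3$ whose universal cover is a Riemannian product carries no proper conformal Killing tensor fields.
\end{theorem}

\begin{corollary*}
In dimension at least $3$, the following holds.
  \begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
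    \item A compact locally symmetric space with a proper conformal Killing tensor field has constant positive curvature.
    \item A Lorentzian symmetric space has a proper conformal Killing tensor field exactly in two cases: it is the product of a Cahen--Wallach space and $\br^k,\ k \ge 0$, or it is obtained from a space in Theorem~\ref{t:all} by replacing a factor of constant curvature \emph{(}possibly the line, or the whole space\emph{)} with the Lorentzian space of the same dimension and curvature.
  \end{enumerate}
\end{corollary*}

For instance, on $\mathrm{AdS}_4 \times S^7$ and $\mathrm{AdS}_4 \times \bc P^3$, with $\kappa=-4$ and $\kappa=1$ on the two factors, light rays have quadratic integrals which do not come from Killing tensor fields.

Finally, let $\Delta$ be the Laplace--Beltrami operator and let $\la \in \bc$. Following \cite{E1}, call a differential operator $D$ with complex coefficients a \emph{symmetry} of $\Delta-\la$ if $(\Delta-\la)D=D'(\Delta-\la)$ for some differential operator $D'$. Symmetries, taken modulo the operators of the form $E(\Delta-\la)$, form an algebra $\cA_\la$ filtered by the order. Let $\cZ$ be the algebra of differential operators commuting with $\Delta$.

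\begin{theorem}\label{t:sym}
  Let $M$ be a symmetric space of dimension at least $3$ which is not listed in Theorem~\ref{t:all}. Then $\cA_\la \cong \cZ/(\Delta-\la)\cZ$ for every $\la \in \bc$, and the principal symbol gives an isomorphism $\operatorname{gr} \cA_\la \cong \sC(M) \otimes \bc$.
\end{theorem}

In particular, if $\sK(M)$ is generated by Killing vector fields, then so is $\cA_\la$. We do not determine $\cA_\la$ for the spaces listed in Theorem~\ref{t:all}.

\section{Preliminaries}
\label{s:prel}

\subsection{Tensor fields}
\label{ss:tf}

From now on tensor fields are complex-valued. This does not affect the theorems, as one can take real and imaginary parts. Let $\sP(M)=\bigoplus_d \sP^d(M)$ be the algebra of symmetric tensor fields. Every such field is uniquely the sum of a trace-free field and a multiple of $q$, and so $\sC(M)$ is the kernel of $\delta$ on $\sP(M)/(q)$.

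The Killing equation is of finite type, and so is the conformal Killing equation when $n \ge 3$; see \cite{Tho,DS}. This is a property of the complexified symbol and does not depend on the signature. Hence on a connected pseudo-Riemannian manifold, $\dim \sK^d(M)<\infty$ for all $n$, and $\dim \sC^d(M)<\infty$ for $n \ge 3$.

\subsection{Symmetric spaces}
\label{ss:ss}

For the general theory we refer to \cite{Hel}. Let $M$ be a symmetric space with a base point $o$, and let $\g=\h \oplus \m$ be the \emph{complexified} Cartan decomposition of its transvection algebra, so that $\m=T_oM \otimes \bc$. Let $G$ be the simply connected complex group with the Lie algebra $\g$, and $H$ its connected subgroup with the Lie algebra $\h$. We write $gv$ for $\operatorname{Ad}(g)v$. The manifold $TM$ is immersed, as a totally real submanifold of maximal dimension, in
\[
  Z=T(G/H)=G \times_H \m .
\]
The function $q$ extends to $Z$, and the geodesic flow becomes $[g,v] \mapsto [g \exp(tv),v]$. If $M$ has no Euclidean factor, then $G$ is semisimple and $Z$ is a smooth affine variety. We then denote by $B=\bc[Z]$ the algebra of regular functions.

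\begin{lemma}[{cf.\ \cite[Lemma~3.1]{Jen}}]\label{l:ext}
  Let $V \subset \sP^d(M)$ be a finite-dimensional subspace invariant under the transvection group. Then every $f \in V$ extends uniquely to a holomorphic function on $Z$, which is regular if $G$ is semisimple.
\end{lemma}
\begin{proof}
  The action of $\g$ on $V$ integrates to a holomorphic representation of $G$, which is rational if $G$ is semisimple. Evaluation at $o$ is $H$-equivariant, since $H$ is connected. So $[g,v] \mapsto (g^{-1}f)_o(v)$ is the required extension.
\end{proof}

The lemma applies to $\sK^d(M)$ and to $\sC^d(M)$. Hence these spaces, and the map between them, depend only on the complex data $(G,H,q)$. The same argument applies to every pseudo-Riemannian symmetric space with these data. In particular, an irreducible space can be replaced by its dual or by a rescaled copy.

Suppose that $G$ is semisimple. Let $\ag \subset \m$ be a Cartan subspace, $r=\dim \ag$ the rank of $M$, and $W=N_H(\ag)/Z_H(\ag)$ the Weyl group. The group $A=\exp \ag$ is an algebraic torus. An element $v \in \m$ is \emph{regular} if its centraliser $\m^v$ in $\m$ has the least possible dimension, which is $r$. For $v \in \ag$ this means that no restricted root vanishes at $v$; the image of such a $v$ in $\ag/W$ is also called regular. We use the following results of Kostant and Rallis \cite{KR}.
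\begin{enumerate}[label=(KR\arabic*)]
  \item For every $v \in \m$ we have $\dim Gv=2\dim Hv=2(n-\dim \m^v)$.
  \item The semisimple elements are dense in $\m$, and each of them is $H$-conjugate to an element of $\ag$. Restriction gives $\bc[\m]^H \cong \bc[\ag]^W$.
  \item Every fibre of the resulting map $\chi: \m \to \ag/W$ has dimension $n-r$, and the regular elements are dense in it.
\end{enumerate}
We also need the following known fact.

\begin{lemma}\label{l:conj}
  Two elements of $\ag$ which are $G$-conjugate are $W$-conjugate.
\end{lemma}
\begin{proof}
  Extend $\ag$ to a Cartan subalgebra $\tg$ of $\g$. The two elements are conjugate under the Weyl group of $\g$. Let $\tg_\br$ be the real form of $\tg$ on which the roots are real, and let $\ag_\br=\ag \cap \tg_\br$. For compatible orderings, the closed positive chamber of $\ag_\br$ lies in that of $\tg_\br$, which proves the claim for elements of $\ag_\br$. If $v_1+iv_2$ and $v_1'+iv_2'$ are conjugate, with $v_j, v_j' \in \ag_\br$, it follows that $v_1+tv_2$ and $v_1'+tv_2'$ are $W$-conjugate for all $t \in \br$. As $W$ is finite, the same element of $W$ serves for two values of $t$.
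\end{proof}

\subsection{Scheme of the proofs}
\label{ss:scheme}

For an irreducible space, Killing tensor fields are the functions on an affine variety $Y$ whose general point is a complexified maximal flat with a parallel vector field on it. A conformal Killing tensor field is a function on the hypersurface $q=0$ of $Z$ which is constant along null geodesics. We show that it descends to a large open subset of the hypersurface $q=0$ of $Y$. In higher rank the reason is that a general null geodesic is Zariski dense in its flat. In rank one the reason is that two lines in $\br P^2$ meet only once. Since $Y$ is Cohen--Macaulay, the descended function extends to $Y$. The same property of $Y$ removes the obstructions to the construction of symmetries in Theorem~\ref{t:sym}.

On a product, a conformal Killing tensor field defines a holomorphic function on the product of any two geodesics. This reduces Theorems~\ref{t:all} and~\ref{t:comp} to comparing the eigenvalues of the geodesic flows of the factors.

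\section{Irreducible spaces and the Proof of Theorem~\ref{t:irr}}
\label{s:irr}

\subsection{The image of the moment map}
\label{ss:Y}

In this subsection $M$ is any symmetric space without a Euclidean factor. The components of the moment map
\[
  \mu: Z \to \g, \qquad \mu[g,v]=gv,
\]
are Killing vector fields. Let $Y$ be the normalisation of the closure of $\mu(Z)$, and let $\pi: Z \to Y$ be the lift of $\mu$. As $Y \to \g$ is finite, the fibres of $\pi$ are unions of connected components of the fibres of $\mu$. Put $Z^\circ=\{[g,v] : v \text{ is regular}\}$ and $Y^\circ=\pi(Z^\circ)$.

The proof of assertion~\eqref{it:CM} below follows the method of \cite{K1,Bro}, and assertion~\eqref{it:fib} is contained in \cite[Lemma~3.4]{Jen}.

\begin{proposition}\label{p:Y}
{\ }
  \begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
    \item \label{it:CM} The affine variety $Y$ is Cohen--Macaulay, of dimension $2n-r$.
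    \item \label{it:codim} The set $Y^\circ$ is open and $\pi^{-1}(Y^\circ)=Z^\circ$. The complement of $Y^\circ$ has codimension at least $3$, and the complement of $Z^\circ$ has codimension at least $2$.
    \item \label{it:smooth} The variety $Y^\circ$ is smooth, $\pi: Z^\circ \to Y^\circ$ is a submersion, and $Y^\circ \to \g$ is an immersion.
    \item \label{it:fib} For a regular $v \in \ag$, the fibre of $\pi$ through $[g,v]$ is $\{[ga,v] : a \in A\}$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  \eqref{it:CM} Let $L$ be the centraliser of $\ag$ in $G$, let $\n$ be the sum of the positive restricted root spaces, and let $P=L\exp \n$ be the corresponding parabolic subgroup. We have $\dim \n=n-r$. The group $P$ preserves $\ag \oplus \n$ and acts trivially on its quotient by $\n$. Consider
  \[
    \nu: \widetilde Y=G \times_P (\ag \oplus \n) \to \g \times \ag, \qquad \nu[g,v+y]=(g(v+y),v).
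  \]
  This morphism is projective. For a regular $v \in \ag$ we have $v+\n=Pv$, so the part of $\widetilde Y$ lying over $v$ is $G/L=Gv$. Hence $\nu$ is birational onto its image $\Gamma$, which is the closure of $\{(gv,v) : g \in G,\ v \in \ag\}$.

  The tangent space to $G/P$ at the base point is dual to $\n$, and so the canonical bundle of $\widetilde Y$ is trivial. By the Grauert--Riemenschneider theorem, the higher direct images of $\mathcal{O}_{\widetilde Y}$ vanish. Thus the normalisation $Y'$ of $\Gamma$ has rational singularities.

  The group $W$ acts on $\Gamma$ through the second factor, and hence acts on $Y'$. If $(y,v) \in \Gamma$, then all $G$-invariant polynomials take equal values at $y$ and $v$. So the projection $\Gamma \to \g$ is finite, and by Lemma~\ref{l:conj} its fibres are $W$-orbits. Its image is $\overline{G\ag}=\overline{G\m}$. It follows that $Y=Y'/W$. Rational singularities pass to finite quotients and are Cohen--Macaulay \cite[Section~5.1]{KM}, which proves~\eqref{it:CM}.

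  \eqref{it:codim} We have obtained a $G$-invariant map $Y \to \ag/W$. Its composition with $\pi$ sends $[g,v]$ to $\chi(v)$, as this is so for $v \in \ag$. The fibre $Y_c$ over the class $c$ of $v \in \ag$ is the image of $G \times_P(v+\n)$. Therefore $Y_c$ is irreducible, has dimension at most $2(n-r)$, and is a single orbit when $c$ is regular. Moreover, $Y_c$ consists of finitely many orbits, all of even dimension, since this is true for the set of elements of $\g$ with the semisimple part in $Gv$.

  By (KR1) and (KR3), every $Y_c$ contains an orbit of dimension $2(n-r)$, necessarily unique, and for $u \in \chi^{-1}(c)$ the point $\pi[g,u]$ lies in this orbit exactly when $u$ is regular. So $Y^\circ$ is the union of the orbits of maximal dimension. Hence it is open, and $\pi^{-1}(Y^\circ)=Z^\circ$. Its complement has codimension at least $2$ in every $Y_c$ and misses $Y_c$ for regular $c$, so it has codimension at least $3$ in $Y$. Similarly, the non-regular elements of $\m$ lie over non-regular $c$, and have positive codimension in $\chi^{-1}(c)$ by (KR3).

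  \eqref{it:smooth} The differential of $\mu$ at $[1,v]$ is $(\xi,\eta) \mapsto [\xi,v]+\eta$, where $\xi,\eta \in \m$, and its kernel is $\m^v \oplus 0$. So on $Z^\circ$ the map $\mu$ has constant rank $2n-r=\dim Y$. Near $z \in Z^\circ$ it is therefore a submersion onto a smooth analytic branch of $\overline{G\m}$. The germ of $Y$ at $\pi(z)$ is the normalisation of this branch, and hence is isomorphic to it.

  \eqref{it:fib} Suppose $g'v'=gv$, with $v' \in \m$. By (KR2) and Lemma~\ref{l:conj} we can assume that $v'=v$. The centraliser of $v$ in $G$ is the connected group $L$, whose Lie algebra is the sum of $\ag$ and a subalgebra of $\h$. Thus $g' \in gL=gA(L \cap H)$. So the given set is a fibre of $\mu$, and it is connected.
\end{proof}

The function $q$ is the pull-back of an invariant quadratic form on $\g$, and hence is a function on $Y$. Let $Z_0 \subset Z$ and $Y_0 \subset Y$ be the subschemes defined by $q=0$. When $n \ge 3$, the form $q$ on $\m$ is irreducible, and so $Z_0$ is reduced and irreducible.

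\begin{lemma}\label{l:descent}
  Let $Z_*$ be either $Z$ or, if $n \ge 3$, $Z_0$. Suppose that $f \in B$ is constant on the fibre of $\pi$ through every point of a Zariski dense subset of $Z_*$. Then $f$ coincides on $Z_*$ with an element of $\pi^*\bc[Y]$.
\end{lemma}
\begin{proof}
  Let $Y_*$ be $Y$ or $Y_0$, respectively, and put $Z_*^\circ=Z_* \cap Z^\circ$ and $Y_*^\circ=Y_* \cap Y^\circ$. By Proposition~\ref{p:Y}, the set $Z_*^\circ$ is dense in $Z_*$, and $Z_*^\circ \to Y_*^\circ$ is smooth and surjective. The fibre product $Z_*^\circ \times_{Y_*^\circ} Z_*^\circ$ is smooth over $Z_*^\circ$. So it is reduced, and the preimage in it of a dense subset of $Z_*^\circ$ is dense. Hence the two pull-backs of $f$ to the fibre product coincide. By faithfully flat descent, $f$ comes from a regular function on $Y_*^\circ$.

  The scheme $Y_*$ is Cohen--Macaulay, and the complement of $Y_*^\circ$ in it has codimension at least $2$. So this function extends to $Y_*$, and then to $Y$, as $Y$ is affine.
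\end{proof}

Call $v \in \ag$ \emph{generic} if it is not annihilated by the differential of any nontrivial character of $A$. Such a $v$ is regular, and $\exp(\bc v)$ is Zariski dense in $A$. By Proposition~\ref{p:Y}\eqref{it:fib}, the trajectory of $[g,v]$ is then Zariski dense in its fibre of $\pi$. Lemma~\ref{l:ext} and Lemma~\ref{l:descent} with $Z_*=Z$ now give the normalisation theorem \cite[Theorem~2.1]{Jen}:
\begin{equation}\label{eq:KY}
  \sK(M)=\ker(\delta: B \to B)=\bc[Y].
\end{equation}

\subsection{Proof of Theorem~\ref{t:irr}}
\label{ss:proofirr}

Let $M$ be irreducible and of non-constant curvature, and let $f \in \sC^d(M)$. By Lemma~\ref{l:ext} we have $f \in B$, and by~\eqref{eq:defC}, $f$ is constant along the trajectories in $Z_0$. In view of~\eqref{eq:KY}, it suffices to verify the assumption of Lemma~\ref{l:descent} with $Z_*=Z_0$.

First suppose that $r \ge 2$. Let $Q \subset \ag$ be the cone $q=0$. The differential of a nontrivial character of $A$ is real on $\ag_\br$, so its kernel contains a nonzero vector of $\ag_\br$. As $q$ is definite on $\ag_\br$, this kernel is not a component of the hypersurface $Q$. There are countably many characters, and therefore the generic vectors are dense in $Q$. For a generic $v \in Q$ and any $g \in G$, the function $f$ is constant on the fibre through $[g,v]$. The closure of the set of these points contains all $[g,u] \in Z_0$ for which $\chi(u)$ is regular. The latter form a nonempty open subset of the irreducible variety $Z_0$, and the claim follows.

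Now suppose that $r=1$. We can assume that $M$ is $\bc P^m$ or $\mathbb{H}P^m$, with $m \ge 2$, or $\mathbb{O}P^2$, and that its curvature lies between $1$ and $4$. Then $M=U/(U \cap H)$, where $U$ is a compact real form of $G$. Choose orthonormal vectors $u,w \in T_oM$ tangent to a totally geodesic $\br P^2 \subset M$, of curvature $1$. They generate a subalgebra $\s \cong \mathfrak{sl}(2,\bc)$ of $\g$, in which the null vector $e=u+iw$ is nilpotent.

The eigenvalues of $\operatorname{ad} u$ are $0,\pm i$ on $\s$, and $0, \pm i, \pm 2i$ on $\g$. So all the irreducible $\s$-submodules of $\g$ are odd-dimensional, and on each of them both $u$ and $e$ have a one-dimensional kernel. Hence $\dim Ge=\dim Gu$, and $e$ is regular by (KR1). Also by (KR1), the $H$-orbit of any regular null vector is open in the irreducible null cone of $\m$. So there is only one such orbit, and $\mu$ restricts on $Z_0 \cap Z^\circ$ to the projection $G/H_e \to G/G_e$, where the subscript denotes the stabiliser. Its fibres are smooth curves, and the geodesic vector field is tangent to them and has no zeros. It remains to show that $G_e/H_e$ is connected.

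The group $G_e$ is the semidirect product of the centraliser $Z_G(\s)$ and a connected unipotent group \cite[Section~3.7]{CM}, and $Z_G(\s)$ is the complexification of $Z_G(\s) \cap U$. So every component of $G_e$ contains an element $g \in U$ which fixes both $u$ and $w$. The centraliser of $u$ in $U$ is connected, and its Lie algebra is the sum of $\br u$ and a subalgebra of $\h$. Therefore the point $g \cdot o$ lies on the geodesic through $o$ tangent to $u$. For the same reason it lies on the geodesic tangent to $w$. These geodesics are two distinct lines of $\br P^2$, and they meet only at $o$. Thus $g \in H_e$. So $H_e$ meets every component of $G_e$, as required.

This proves Theorem~\ref{t:irr}. On the sphere the last step fails, because two great circles meet twice.

\section{Products and the Proofs of Theorems~\ref{t:all} and~\ref{t:comp}}
\label{s:prod}

\subsection{Conformal Killing tensor fields on a product}
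\label{ss:prod}

In this subsection the manifolds are connected and pseudo-Riemannian, of positive dimension.

For such a manifold $N$, put $SN=\{v \in TN \otimes \bc : q(v)=1\}$ and view $\sF(N)=\sP(N)/(q-1)$ as an algebra of functions on $SN$. If $N$ is Riemannian, these functions are determined by their values on real unit vectors. Every element of $\sF(N)$ is uniquely a finite sum of trace-free fields, and its \emph{degree} is the largest rank which occurs. The derivation $\delta$ induces a derivation $X$ of $\sF(N)$. It raises the degree by at most one and reverses the parity under $v \mapsto -v$. We put
\[
  E_\omega(N)=\{F \in \sF(N) : XF=\omega F\}, \qquad \Lambda(N)=\{\omega \in \bc : E_\omega(N) \ne 0\}.
\]
An even or odd element of $E_0(N)$ of degree $k$ is the restriction of a Killing tensor field of rank $k$, obtained by multiplying its components by powers of $q$.

Let $M=M_1 \times M_2$, with $\dim M \ge 3$. Then $q=q_1+q_2$ and $\delta=\delta_1+\delta_2$, where $\delta_1$ and $\delta_2$ commute. They induce derivations $X_1,X_2$ of the algebra $\sP(M)/(q_1-1,q_2-1)$ of functions on $SM_1 \times SM_2$. An element of this algebra is uniquely a sum $\sum F_{kl}$, where $F_{kl}$ is trace-free of rank $k$ in $v_1$ and trace-free of rank $l$ in $v_2$. Its \emph{total degree} is the largest $k+l$ which occurs. Let
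\[
  \cH=\ker(X_1+iX_2),
\]
and let $\cH^d \subset \cH$ consist of the elements of total degree at most $d$ and of parity $(-1)^d$ under $(v_1,v_2) \mapsto (-v_1,-v_2)$. Clearly $\cH=\sum_d \cH^d$. For $f \in \sP(M)$ define a function on $SM_1 \times SM_2$ by
\[
  \hat f(v_1,v_2)=f(v_1,iv_2).
\]

\begin{lemma}\label{l:hat}
{\ }
  \begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
    \item \label{it:bij} The map $f \mapsto \hat f$ is a bijection from $\sC^d(M)$ to $\cH^d$.
    \item \label{it:fin} Every element of $\cH$ is annihilated by a nonzero polynomial in $X_1$.
    \item \label{it:nil} If $f \in \sC^d(M)$ is not proper, then $X_1^{d+1}\hat f=0$.
    \item \label{it:split} If $f \in \sC^d(M)$ and $X_1 \hat f=0$, then $f$ is the trace-free part of a sum of products of Killing tensor fields on $M_1$ and on $M_2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \eqref{it:bij} We have $\hat q=0$. Modulo $q$, an element of $\sP^d(M)$ is a sum $f=\sum q_1^jF_{kl}$ over $2j+k+l=d$, and then $\hat f=\sum i^lF_{kl}$. So the degree $d$ part of $\sP(M)/(q)$ is mapped bijectively onto the space of functions of total degree at most $d$ and of parity $(-1)^d$. It remains to note that $\widehat{\delta f}=(X_1+iX_2)\hat f$.

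  \eqref{it:fin} Let $F \in \cH^d$. For every $j$, the function $X_1^jF=(-iX_2)^jF$ has degree at most $d$ in $v_2$, by the first expression, and in $v_1$, by the second. So it lies in $\cH^{2d}+\cH^{2d+1}$, which is finite-dimensional by~\eqref{it:bij}.

  \eqref{it:nil} If $h \in \sK^d(M)$, then $\delta_1^{d+1}h=(-\delta_2)^{d+1}h$. All terms on the left have degree at least $d+1$ in $v_1$, and all terms on the right have degree at most $d$ in $v_1$. So both sides vanish (cf.\ \cite{MN3}).

  \eqref{it:split} We have $X_1\hat f=X_2\hat f=0$. The spaces $V_j \subset E_0(M_j)$ of elements of degree at most $d$ are finite-dimensional, and fixing either argument of $\hat f$ gives an element of $V_1$ or of $V_2$. Hence $\hat f \in V_1 \otimes V_2$. Choose bases $F_\alpha$ of $V_1$ and $F'_\beta$ of $V_2$ consisting of even or odd functions whose components of the top rank are linearly independent. The top components of the products $F_\alpha F'_\beta$ are then also linearly independent. So such a product can occur in $\hat f$ only if $\deg F_\alpha+\deg F'_\beta=d-2j$ for an integer $j \ge 0$. It is then proportional to $\hat h$, where $h \in \sK^d(M)$ is the product of $q_1^j$ and the two corresponding Killing tensor fields. The claim follows from~\eqref{it:bij}.
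\end{proof}

Consider the following condition on a manifold $N$:
\begin{equation}\label{eq:S}
  \text{if } f \in \sP^d(N) \text{ and } \delta^2 f=0, \text{ then } \delta f=0.
\end{equation}
It holds on compact Riemannian manifolds, since $f$ is affine and bounded along every geodesic (cf.\ \cite{MN3}). It also holds on symmetric spaces without a Euclidean factor. Indeed, the solutions of $\delta^2f=0$ in $\sP^d$ form a space of dimension at most $\dim \sK^d+\dim \sK^{d+1}$, so by Lemma~\ref{l:ext} we can pass to the compact real form of $G/H$. Separating even and odd parts, we see that~\eqref{eq:S} gives $\ker X^2=\ker X$ on $\sF(N)$.

\begin{proposition}\label{p:crit}
  Suppose that $M_1$ satisfies~\eqref{eq:S}. Then $M_1 \times M_2$ carries a proper conformal Killing tensor field if and only if there is $\omega \ne 0$ such that $\omega \in \Lambda(M_1)$ and $i\omega \in \Lambda(M_2)$. If there is no such $\omega$, every conformal Killing tensor field is the trace-free part of a sum of products of Killing tensor fields on the factors.
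\end{proposition}
\begin{proof}
  Let $F_1 \in E_\omega(M_1)$ and $F_2 \in E_{i\omega}(M_2)$ be nonzero, with $\omega \ne 0$. Then $F_1F_2$ lies in $\cH$ and is not annihilated by any power of $X_1$. By Lemma~\ref{l:hat}\eqref{it:nil}, its even or its odd part gives a proper field.

  Suppose there is no such $\omega$. If $F \in \cH$ is nonzero and $X_1F=\omega F$, then $X_2F=i\omega F$, and fixing either argument we obtain $\omega \in \Lambda(M_1)$ and $i\omega \in \Lambda(M_2)$. So $\omega=0$. By Lemma~\ref{l:hat}\eqref{it:fin}, every element of $\cH$ is then annihilated by a power of $X_1$, and hence by $X_1$, in view of~\eqref{eq:S}. It remains to apply Lemma~\ref{l:hat}\eqref{it:split}.
\end{proof}

On $S\br=\{(x,v) : v=\pm1\}$ we have $X=v\partial_x$, and $e^{\omega xv} \in E_\omega(\br)$. So $\Lambda(\br)=\bc$. In higher dimensions eigenvalues are rare.

\begin{lemma}\label{l:spec}
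  Let $\dim N \ge 2$. For every $d$, the eigenfunctions of $X$ of degree at most $d$ span a finite-dimensional space. If $N$ admits a homothety which is not an isometry, or if $N$ is a Riemannian symmetric space of rank at least two, then $\Lambda(N)=\{0\}$.
\end{lemma}
\begin{proof}
  If $F \in E_\omega(N)$ has degree at most $d$, then $Fe^{i\omega xv}$ lies in the finite-dimensional space $\cH^d+\cH^{d+1}$ of the product $N \times \br$, and $F$ is its restriction to $x=0$. This proves the first claim. A homothety with the coefficient $c$ gives a degree-preserving bijection from $E_\omega(N)$ to $E_{c\omega}(N)$. If $c \ne 1$, then iterating it and using the first claim we obtain $E_\omega(N)=0$ for $\omega \ne 0$. In particular, $\Lambda(\br^2)=\{0\}$. In a symmetric space of rank at least two, every real unit vector is tangent to a totally geodesic immersed Euclidean plane, and the last claim follows by restriction.
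\end{proof}

\subsection{Proof of Theorem~\ref{t:all}}
\label{ss:proofall}

We first find the eigenfunctions on a non-flat symmetric space $N$ of rank one. Put $\sigma=\sqrt{-\kappa}$. Let $N'$ be the compact space with $\kappa=1$ which has the same pair $(G,H)$. The substitution $v \mapsto \sqrt{\kappa}\,v$ identifies the images of $B$ in $\sF(N)$ and in $\sF(N')$. It preserves the degrees and carries $X$ to $\sqrt{\kappa}\,X$.

The standard embedding of $N'$ in a Euclidean space (by Hermitian projections, when $\ve=2$) maps the unit speed geodesics to congruent circles traversed uniformly with the period $2\pi/\ve$; see \cite{Sak}. Its coordinates $\Phi_\alpha$ lie in $B$. On $SN$, each of them satisfies $X^2\Phi=\sigma^2\Phi$ if $\ve=1$, and $X^3\Phi=4\sigma^2X\Phi$ if $\ve=2$. For $\Phi=\Phi_\alpha$ we define $z^\pm=z^\pm_\alpha$ and $y=y_\alpha$ by
\begin{equation}\label{eq:z}
\begin{aligned}
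  z^\pm&=X\Phi \pm \sigma\Phi, & y&=(X\Phi)^2-\sigma^2\Phi^2, &&\text{if } \ve=1,\\
  z^\pm&=X^2\Phi \pm 2\sigma X\Phi, \quad & y&=X^2\Phi-4\sigma^2\Phi, &&\text{if } \ve=2.
\end{aligned}
\end{equation}
Then $z^\pm \in E_{\pm\ve\sigma}(N)$ and $y \in E_0(N)$, and $z^\pm \ne 0$ when $\Phi$ is not constant. The sum $\sum_\alpha z^+_\alpha z^-_\alpha$ is a nonzero constant, as on $N'$ it equals $\sum_\alpha |z_\alpha^+|^2$ and the circles are congruent.

\begin{lemma}\label{l:rk1}
{\ }
  \begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
    \item \label{it:ss} An element of $\sF(N)$ annihilated by a nonzero polynomial in $X$ comes from $B$ and is a sum of eigenfunctions. We have $\Lambda(N)=\ve\sigma\bz$.
    \item \label{it:gen} For $j \ge 1$, the space $E_{\pm j\ve\sigma}(N)$ is generated over $E_0(N)$ by the products of $j$ of the functions $z^\pm_\alpha$.
    \item \label{it:deg} A nonzero element of $E_{k\sigma}(N)$ has degree at least $|k|$.
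  \end{enumerate}
\end{lemma}
\begin{proof}
  \eqref{it:ss} The elements of bounded degree annihilated by a given polynomial in $X$ form a finite-dimensional space, by Lemma~\ref{l:spec} and induction on the degree of the polynomial. By Lemma~\ref{l:ext} their components lie in $B$. So we can assume that $N=N'$. The geodesic flow on the real unit tangent bundle is then periodic, with the period $2\pi/\ve$. This gives the decomposition into eigenfunctions and the inclusion $\Lambda(N) \subset \ve\sigma\bz$. The powers of $z^\pm$ give the reverse inclusion.

  \eqref{it:gen} Multiply $F \in E_{j\ve\sigma}(N)$ by the nonzero constant $(\sum_\alpha z^+_\alpha z^-_\alpha)^j$ and note that $Fz^-_{\alpha_1} \cdots z^-_{\alpha_j} \in E_0(N)$. The other sign is similar.

  \eqref{it:deg} We again assume that $N=N'$. Every real unit vector is tangent to a totally geodesic surface of curvature $1$, so it suffices to consider the unit sphere $S^2$. The functions on its unit tangent bundle $\mathrm{SO}(3)$ decompose into irreducible modules over the algebra $\mathfrak{so}(3)$ generated by $X$ and the rotation of the fibres. Take a nonzero projection of the eigenfunction to such a module, of dimension $2j+1$. Then $|k| \le j$. We have $X=X_++X_-$, where $X_\pm$ changes the Fourier mode on the fibres by $\pm1$, and $X_+$ is injective on the modes below $j$. So the highest mode of an eigenvector of $X$ is $j$, and the degree is at least $j$.
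\end{proof}

Now let $M$ be a symmetric space of dimension at least $3$. If it has constant curvature, it carries a conformal vector field which is not Killing. As the conformal Killing fields of rank $0$ are constants, this settles case~\eqref{it:const}. By Theorem~\ref{t:irr}, we can assume from now on that $M=M_1 \times M_2$, where $M_1$ is irreducible and non-flat. By Proposition~\ref{p:crit} and Lemma~\ref{l:spec}, proper fields can exist only if both factors have rank one. By Lemma~\ref{l:rk1}\eqref{it:ss}, they then exist exactly when either $M_2=\br$, or $M_2$ is non-flat and $i\sigma_1/\sigma_2$ is rational. These are cases~\eqref{it:line} and~\eqref{it:res}.

In both cases $X_1$ is diagonalisable on $\cH$, by Lemma~\ref{l:hat}\eqref{it:fin} and Lemma~\ref{l:rk1}\eqref{it:ss}. Fixing the second argument of an eigenfunction of $X_1$ gives elements of a finite-dimensional subspace of $E_\omega(M_1)$. Expanding in a basis of this subspace we obtain
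\begin{equation}\label{eq:Hsum}
  \cH=\bigoplus\nolimits_{\omega} E_\omega(M_1) \otimes E_{i\omega}(M_2).
\end{equation}
Together with Lemma~\ref{l:hat}\eqref{it:bij} and Lemma~\ref{l:rk1}\eqref{it:gen}, this describes all conformal Killing tensor fields. By Lemma~\ref{l:hat}, a field $f$ is proper if and only if $\hat f$ has a nonzero component with $\omega \ne 0$. It remains to find the least rank.

\smallskip

\emph{Case}~\eqref{it:line}. Let $f$ be proper, of rank $d$. Every component of $\hat f$ in~\eqref{eq:Hsum} is obtained from $\hat f$ by applying a polynomial in $X_2$, and so has degree at most $d$ in $v_1$. Then $d \ge \ve$ by Lemma~\ref{l:rk1}\eqref{it:deg}. Conversely, for a non-constant $\Phi$, the function
\[
  F=e^{i\ve\sigma x}\big(X^\ve\Phi+\ve\sigma v\,X^{\ve-1}\Phi\big)
\]
on $SN \times S\br$ satisfies $X_1F=\ve\sigma vF$ and $X_2F=i\ve\sigma vF$. So $F \in \cH^\ve$, and it gives a proper field of rank $\ve$.

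\smallskip

\emph{Case}~\eqref{it:res}. Choose the signs of $\sigma_1,\sigma_2$ so that $ia\sigma_1=b\sigma_2$. The nonzero summands in~\eqref{eq:Hsum} are $E_{ta\sigma_1}(N_1) \otimes E_{tb\sigma_2}(N_2)$, with $t \in \tau\bz$.

Let $f$ be proper, of rank $d$. Write $\hat f=\sum_t F_t$ accordingly, and let $T \ge \tau$ be the largest $|t|$ with $F_t \ne 0$. We claim that the sum $F'$ of the $F_t$ with $t \equiv T \pmod 2$ has total degree at most $d$. If $\tau=2$, then $F'=\hat f$. If $\tau=1$, then one of $a,b$ is odd, and the corresponding factor has constant curvature. The antipodal map acts on the algebra $B$ of this factor and preserves the trace-free fields of every rank. It multiplies $F_t$ by $(-1)^t$, and the claim follows.

The sum $F'$ has at most $T+1$ terms. So a nonzero $F_t$ with $|t|=T$ is obtained from $F'$ by applying a polynomial in $X_1$ of degree $T$, and has total degree at most $d+T$. On the other hand, its degree $k$ in $v_1$ is at least $Ta$, by Lemma~\ref{l:rk1}\eqref{it:deg}. Its component of rank $k$ in $v_1$ is an eigenfunction of $X_2$ with the eigenvalue $tb\sigma_2$, and so has degree at least $Tb$ in $v_2$. Hence $d+T \ge T(a+b)$, which gives $d \ge \tau(a+b-1)$.

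To attain this bound we multiply eigenfunctions of commensurable frequencies, as is done for the anisotropic oscillator \cite{JH}. Take a non-constant $\Phi$ on each factor, let $z_j^\pm$ and $y_j$ now denote the functions~\eqref{eq:z} on $SN_j$, and put
\[
  w^\pm=(z_1^\pm)^{\tau a/\ve_1}(z_2^\pm)^{\tau b/\ve_2} \in \cH .
\]
Then $w^\pm=\sum_{j \ge 0}(\pm1)^jw_j$, where $w_j$ is homogeneous of degree $\tau(a+b)-j$ in $(v_1,v_2)$. If $\tau=1$, it follows that $w^+-w^- \in \cH^{a+b-1}$. If $\tau=2$, then $w_0$ is also the leading term of the even function $y_1^ay_2^b \in \cH$, and so $w^++w^--2y_1^ay_2^b \in \cH^{2(a+b-1)}$. Both functions have nonzero components with $t=\pm\tau$, and hence give proper fields of rank $\tau(a+b-1)$.

This proves Theorem~\ref{t:all}.

\subsection{Proofs of Theorem~\ref{t:comp} and of the Corollary}
\label{ss:proofcomp}

Let $f$ be the lift of a conformal Killing tensor field of rank $d$ from a compact manifold to its universal cover $M_1 \times M_2$. The factors are complete, and $f$ has bounded norm. For unit speed geodesics $\gamma_j$ of $M_j$, the function $t_1+it_2 \mapsto \hat f(\dot\gamma_1(t_1),\dot\gamma_2(t_2))$ is bounded, and it is entire because $\hat f \in \cH$. By Liouville's theorem it is constant, and so $X_1\hat f=0$.

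In the proof of Lemma~\ref{l:hat}\eqref{it:split} we can now replace $V_1$ and $V_2$ by their subspaces of functions bounded on the real unit vectors. Hence $f$ is the trace-free part of a bounded Killing tensor field $h$. Bounded Killing tensor fields of rank $d$ form a finite-dimensional normed space on which the deck group acts by linear isometries. Averaging $h$ over the compact closure of the image of this group, we obtain an invariant Killing tensor field with the trace-free part $f$. This proves Theorem~\ref{t:comp}.

For assertion (a) of the Corollary, by Theorem~\ref{t:comp} we can assume that the universal cover is irreducible. If it is of noncompact type, the curvature is nonpositive, and conformal Killing tensor fields are parallel \cite{DS}, hence Killing. If it is compact and is not a sphere, apply Theorem~\ref{t:irr} and average over the finite deck group.

For assertion (b), recall that by \cite{CW} a Lorentzian symmetric space is the product of a Riemannian one with either $(\br,-dt^2)$, or a Lorentzian space of nonzero constant curvature, or a Cahen--Wallach space. In the first two cases the data $(G,H,q)$ do not change if the Lorentzian factor is replaced by the Riemannian space of the same dimension and curvature. The claim then follows from Theorem~\ref{t:all} and the remark after Lemma~\ref{l:ext}.

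In the third case, let $M_2$ be the product of the Cahen--Wallach factor and the Euclidean factor. Its metric is $2\,du\,dw+\sum_j c_jx_j^2\,du^2+\sum_j dx_j^2$, with constant $c_j$, and it admits the homotheties $(u,w,x) \mapsto (u,c^2w,cx)$. If $M_2$ is the whole space, their generator is a proper conformal Killing field. Otherwise the complementary factor $M_1$ satisfies~\eqref{eq:S}, and there are no proper fields by Proposition~\ref{p:crit} and Lemma~\ref{l:spec}.

\section{Symmetries of the Laplacian and the Proof of Theorem~\ref{t:sym}}
\label{s:sym}

\subsection{Operators commuting with the Laplacian}
\label{ss:comm}

We identify $T^*M$ with $TM$ and write $\operatorname{smb}_d D \in \sP^d(M)$ for the symbol of an operator $D$ of order at most $d$. With the sign convention $\operatorname{smb}_2\Delta=q$, we have
\begin{equation}\label{eq:comm}
  \operatorname{smb}_{d+1}[\Delta,D]=2\,\delta(\operatorname{smb}_d D).
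\end{equation}
The next proposition can also be derived from~\eqref{eq:KY} and the theory developed by Knop \cite{K2}. We give a direct proof.

\begin{proposition}\label{p:quant}
  On a symmetric space without a Euclidean factor, every Killing tensor field is the principal symbol of a differential operator commuting with $\Delta$.
\end{proposition}
\begin{proof}
  Let $I$ be the ideal of $Y \setminus Y^\circ$ in $\sK=\bc[Y]$. The map $\delta: B \to B$ is $\sK$-linear. We first show that no nonzero element of $B/\delta B$ is annihilated by a power of $I$. By Proposition~\ref{p:Y}\eqref{it:CM}, \eqref{it:codim} and the smoothness of $Z$, the local cohomology groups $H^2_I(\sK)$, $H^0_I(B)$ and $H^1_I(B)$ vanish. The exact sequences
  \[
    0 \to \sK \to B \to \delta B \to 0, \qquad 0 \to \delta B \to B \to B/\delta B \to 0
  \]
  now give first $H^1_I(\delta B)=0$ and then $H^0_I(B/\delta B)=0$, as claimed.

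  Let $\cD_d$ be the space of algebraic differential operators of order at most $d$ on $G/H$, with $\cD_d=0$ for $d<0$. These operators restrict to $M$. As $G/H$ is smooth and affine, every homogeneous element of $B$ is a symbol. We prove by induction on $j \ge 0$ that for all $d$, every $f \in \sK^d$ is the symbol of some $D \in \cD_d$ with $[\Delta,D] \in \cD_{d-j}$. Call such a $D$ a \emph{$j$-lift} of $f$. For $j=0$ the claim follows from~\eqref{eq:comm}, and for $j>d$ it gives the proposition.

  Suppose that $j$-lifts exist. For $f \in \sK^d$ with a $j$-lift $D$, put
  \[
    \eta(f)=\operatorname{smb}_{d-j}[\Delta,D] \bmod \delta B .
  \]
  This does not depend on $D$. Indeed, the difference $E$ of two $j$-lifts has order $e \le d-1$, and $[\Delta,E] \in \cD_{d-j}$. If $e \ge d-j$, then $\operatorname{smb}_eE$ is Killing by~\eqref{eq:comm}. Subtracting its $j$-lift from $E$ lowers the order and changes $[\Delta,E]$ by an element of $\cD_{d-j-1}$. So we can assume that $E \in \cD_{d-j-1}$, and then $\operatorname{smb}_{d-j}[\Delta,E] \in \delta B$ by~\eqref{eq:comm}.

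  A product of $j$-lifts is a $j$-lift, and therefore $\eta: \sK \to B/\delta B$ is a derivation. It vanishes on the components of $\mu$, as Killing vector fields commute with $\Delta$. So $\eta$ factors through the module of relative differentials of the map $Y \to \g$. By Proposition~\ref{p:Y}\eqref{it:smooth}, this finitely generated module is supported on $Y \setminus Y^\circ$, and so is annihilated by a power of $I$. By the first paragraph, $\eta=0$. Thus $\operatorname{smb}_{d-j}[\Delta,D]=2\delta h$ for some $h \in B$ of degree $d-j-1$. Subtracting from $D$ an operator with the symbol $h$, we obtain a $(j+1)$-lift of $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sym}}
\label{ss:proofsym}

Write $M=M_1 \times \br^k$, where $M_1$ has no Euclidean factor; as $M$ is not flat, $M_1$ is not a point. By Theorem~\ref{t:all} and, if $k>0$, by Proposition~\ref{p:crit}, every conformal Killing tensor field is congruent modulo $q$ to a sum of products of Killing tensor fields on $M_1$ and on $\br^k$. The latter are polynomials in Killing vector fields \cite{Tho}. Hence by Proposition~\ref{p:quant}, every element of $\sC^d(M)$ is congruent modulo $q$ to the symbol of an element of $\cZ$ of order at most $d$.

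Let $D$ be a symmetry of $\Delta-\la$, of order $d$. Then $[\Delta,D]=(D'-D)(\Delta-\la)$, and so $\delta(\operatorname{smb}_dD)$ is divisible by $q$, by~\eqref{eq:comm}. If $\operatorname{smb}_dD$ is itself divisible by $q$, the order of $D$ can be lowered by subtracting an operator $E(\Delta-\la)$. Thus the symbol, taken modulo $q$, gives an injective homomorphism $\operatorname{gr}\cA_\la \to \sC(M)$. By the previous paragraph, its composition with $\operatorname{gr}\cZ \to \operatorname{gr}\cA_\la$ is surjective. So $\operatorname{gr}\cA_\la \cong \sC(M)$, and the map $\cZ \to \cA_\la$ is surjective, by induction on the order.

Finally, if $E(\Delta-\la) \in \cZ$, then $[\Delta,E](\Delta-\la)=0$. Comparing the symbols we get $[\Delta,E]=0$. So the kernel of the map $\cZ \to \cA_\la$ is $(\Delta-\la)\cZ$, and Theorem~\ref{t:sym} is proved.

\end{document}
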